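\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Harm}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ad}{ad}

\title{The $E_8$ obstruction to extending tensors\\ on polar manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let a Lie group $G$ act properly and isometrically on a complete Riemannian manifold $M$. Suppose the action is \emph{polar}: some complete immersed submanifold $i:\Sigma\to M$, called a \emph{section}, intersects every orbit, and always orthogonally. Then $\Sigma$ is totally geodesic, and $M/G=\Sigma/W$ for a discrete group $W$ of isometries of $\Sigma$, the \emph{generalized Weyl group} (see \cite{PT,GZ}).

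Pulling back the covariant arguments of a tensor, and projecting the contravariant ones orthogonally, gives a restriction map
$$\psi:C^\infty(T^{k,l}M)^G\to C^\infty(T^{k,l}\Sigma)^W.$$
The main theorem of Mendes \cite[Theorem 1.1]{Mendes} asserts that $\psi$ is always onto. We show that this is false, and we determine exactly the polar manifolds for which it is true.

An \emph{$E_8$-summand} of a representation of a compact group is a subspace on which the identity component acts as the compact group $E_8$ acts on its Lie algebra. An \emph{$E_8$-point} of $M$ is a point whose slice representation has an $E_8$-summand.

\begin{theorem}\label{main}
Let $M$ be a polar $G$-manifold.
\begin{enumerate}
\item[(a)] If $M$ has no $E_8$-point, then $\psi$ is surjective for all $(k,l)$.
\item[(b)] If $M$ has an $E_8$-point, then $\psi$ is not surjective when $12\le k+l\le16$.
\item[(c)] In either case, $\psi$ is surjective when $k+l\le5$.
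\end{enumerate}
In particular, all invariant tensors extend from $\Sigma$ to $M$ if and only if $M$ has no $E_8$-point.
\end{theorem}

Part (b) applies, for example, to $E_8$ acting on itself by conjugation. Part (a) applies whenever $\dim M<248$ or $\dim\Sigma<8$. For manifolds with an $E_8$-point we leave open the orders $6\le k+l\le11$ and $k+l\ge17$.

Let us compare this with earlier work. For functions, $\psi$ is bijective by the Chevalley Restriction Theorem \cite{PT}. Exterior forms were treated by Michor \cite{Michor}. Symmetric $2$-tensors and Riemannian metrics were treated by Mendes using his Hessian Theorem \cite[Theorems 1.2 and 4.1]{Mendes}, and those results are unaffected by (b).

For general tensors, \cite{Mendes} relies on a Chevalley theorem in $m$ vector variables. For $m=2$ this was proved by Joseph \cite{Joseph} for adjoint representations and by Tevelev \cite{Tevelev} for symmetric spaces. For all $m$, the classical types and $G_2$ follow from Hunziker's work \cite{Hunziker}. The remaining cases rest on a remark in \cite{Tevelev}, made without proof, that the theorem holds for any number of summands. We show that this remark is false for $E_8$ and $m=4$. So (a) and (c) also need new proofs, which we give. The preprint \cite[Propositions 6.3 and 8.6]{Katz} likewise claims surjectivity for all $m$. Its argument takes restriction to be injective on polarizations. That already fails for $\mathfrak{su}(2)$, where the Gram determinant of two vectors restricts to zero.

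There is an application to commuting schemes. Let $H$ be a connected complex reductive group with Lie algebra $\mathfrak h$, Cartan subalgebra $\mathfrak t$ and Weyl group $W$. Let $\mathfrak C^m\subset\mathfrak h^m$ be the scheme of commuting $m$-tuples. Chen and Ng\^o \cite[Conjecture 3.1]{CN} conjectured that $\mathfrak t^m/W\to\mathfrak C^m/\!/H$ is an isomorphism. This is known for classical groups; see \cite{SXX} and the references there.

\begin{corollary}\label{commuting}
For $m\ge4$, the map $\mathfrak t^m/W\to(\mathfrak C^m/\!/H)_{\rm red}$ is an isomorphism if and only if $H$ has no simple factor of type $E_8$. In particular, the conjecture of Chen and Ng\^o is false for $E_8$.
\end{corollary}

The paper is arranged as follows. Section \ref{multi} states the algebraic results for symmetric spaces and transfers them to polar representations. Section \ref{extending} deduces Theorem \ref{main}. Section \ref{traces} proves the positive algebraic results, by taking traces of equivariant operators. Section \ref{adjoint} proves the negative one, by a Casimir computation. The Appendix constructs the polynomial used there.

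\section{Multi-variable restriction}\label{multi}

Let $K\subset O(V)$ be a polar representation of a compact group, with section $\Sigma$ and generalized Weyl group $W$. Write $\A^m$ for the image of the restriction map
$$\R[V^m]^K\to\R[\Sigma^m]^W,$$
where the groups act diagonally. A \emph{polynomial tensor of order $l$} is a polynomial in $l+1$ vector variables that is linear in each of the last $l$. An \emph{s-representation} is the isotropy representation of a semisimple symmetric space. We take its group to be connected.

\begin{theorem}[\cite{Joseph,Tevelev}]\label{two}
For every s-representation, $\A^2=\R[\Sigma^2]^W$.
\end{theorem}

The next two theorems are proved in Sections \ref{traces} and \ref{adjoint}.

\begin{theorem}\label{positive}
For every irreducible s-representation other than the adjoint representation of $E_8$, we have $\A^m=\R[\Sigma^m]^W$ for all $m$.
\end{theorem}

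\begin{theorem}\label{e8}
For the adjoint representation of $E_8$:
\begin{enumerate}
\item[(a)] some element of $\R[\Sigma^4]^W$ of degree $(4,4,4,4)$ is not in $\A^4$;
\item[(b)] every $W$-invariant polynomial tensor of order $l\le5$ is in $\A^{l+1}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{polar}
Let $K\subset O(V)$ be any polar representation.
\begin{enumerate}
\item[(a)] If $V$ has no $E_8$-summand, then $\A^m=\R[\Sigma^m]^W$ for all $m$.
\item[(b)] If $V$ has an $E_8$-summand, then some element of $\R[\Sigma^4]^W$ of degree $(4,4,4,4)$ is not in $\A^4$.
\item[(c)] Every $W$-invariant polynomial tensor of order $l\le5$ is in $\A^{l+1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a) and (c) we follow the reduction in \cite[Section 2]{Mendes}. By \cite{Dadok,EH}, the identity component $K_0$ is contained in a connected group $\tilde K\subset O(V)$ with the same orbits, whose action is a product of irreducible s-representations and a trivial representation. Suppose one factor is the adjoint representation of $E_8$. Then $K_0$ has orbits of dimension $240$ in it. Proper closed subgroups of $E_8$ have smaller dimension, so that factor is an $E_8$-summand for $K$.

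The invariants of a product are spanned by products of invariants of the factors. A polynomial tensor of order $l$ splits in this way into tensors of order at most $l$. Hence, in the situations of (a) and (c), Theorems \ref{positive} and \ref{e8}(b) give a $\tilde K$-invariant extension of the given $W$-invariant polynomial. Average it over $K$. This does not change its restriction, since every component of $K$ contains an element preserving $\Sigma$.

For (b), let $V_1$ be an $E_8$-summand. By \cite[Theorem 4]{Dadok}, $K_0$-invariant subspaces of $V$ are polar, and $\Sigma$ splits along every $K_0$-invariant decomposition. Thus $\Sigma_1=\Sigma\cap V_1$ is a Cartan subalgebra of $V_1$. Two copies of the adjoint representation do not form a polar representation. So distinct $E_8$-summands are inequivalent, and hence orthogonal.

An element of $W$ therefore either sends $\Sigma_1$ to an orthogonal subspace, or preserves $\Sigma_1$ and its root system. In the second case it acts on $\Sigma_1$ as an element of $W(E_8)$. Take the polynomial of Theorem \ref{e8}(a) on $\Sigma_1^4$, compose it with the orthogonal projection from $\Sigma^4$, and sum over $W$. On $\Sigma_1^4$ the result is a positive multiple of the original polynomial. A $K$-invariant extension of it, restricted to $V_1^4$, would contradict Theorem \ref{e8}(a).
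\end{proof}

\begin{proof}[Proof of Corollary \ref{commuting}]
The map in question is finite and bijective \cite[Section 6]{Hunziker}, \cite[Section 3]{CN}. So it is an isomorphism exactly when $\C[\mathfrak C^m]^H\to\C[\mathfrak t^m]^W$ is onto. As $H$ is reductive, $\C[\mathfrak h^m]^H\to\C[\mathfrak C^m]^H$ is onto. Now apply Corollary \ref{polar} to the adjoint representation of a compact form of $H$. In case (b), set all but four variables equal to zero.
\end{proof}

\section{Extending tensors}\label{extending}

Say that a polar representation has property $(P_l)$ if every $W$-invariant polynomial tensor of order $l$ belongs to $\A^{l+1}$. The first lemma, and the ``if'' part of the second, are the arguments of \cite[Section 3]{Mendes}.

\begin{lemma}\label{smooth}
If $(P_l)$ holds, then $C^\infty(T^{0,l}V)^K\to C^\infty(T^{0,l}\Sigma)^W$ is onto.
\end{lemma}

\begin{proof}
By \cite[Lemma 3.1]{Field}, a smooth $W$-invariant tensor is a finite sum $\sum a_j\sigma_j$, where $a_j\in C^\infty(\Sigma)^W$ and the $\sigma_j$ are invariant polynomial tensors. The $a_j$ extend by the smooth Chevalley theorem \cite{PT}, and the $\sigma_j$ extend by $(P_l)$.
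\end{proof}

\begin{lemma}\label{local}
On a polar manifold, $\psi$ is surjective for $(0,l)$-tensors if and only if every slice representation has property $(P_l)$.
\end{lemma}

\begin{proof}
We use the following standard facts \cite{PT,GZ}. Let $x\in\Sigma$ and $K=G_{i(x)}$, and let $V$ be the slice representation. It is polar, with section $T_x\Sigma$ and generalized Weyl group $W_x$. For a small ball $B\subset V$, the exponential map identifies $G\times_KB$ with a tube $\mathcal U$ around the orbit. The set $i^{-1}(\mathcal U)$ is a disjoint union of $W$-translates of $\exp(B\cap T_x\Sigma)$. So $W$-invariant tensors on $i^{-1}(\mathcal U)$ correspond to $W_x$-invariant tensors on $B\cap T_x\Sigma$.

Assume $(P_l)$ for all slices, and let $\sigma$ be an invariant tensor on $\Sigma$. After shrinking $B$, Lemma \ref{smooth} extends $\sigma$ to a $K$-invariant tensor on $B$. Translating by $G$ gives a tensor on the fibres of $\mathcal U\to G/K$. Composing with the orthogonal projection onto these fibres gives a $G$-invariant extension on $\mathcal U$. Glue such extensions with a $G$-invariant partition of unity.

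Conversely, assume $\psi$ is onto, and let $\sigma$ be a $W_x$-invariant polynomial tensor on $T_x\Sigma$. Multiplied by a radial cut-off function, it defines a $W$-invariant tensor on $\Sigma$. Extend this to $M$, and pull it back to $B$ by the exponential map. The result is $K$-invariant and restricts to $\sigma$ near $0$. Its Taylor polynomial of sufficiently high degree is an invariant extension of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lowering indices commutes with $\psi$, so we may take $k=0$. Parts (a) and (c) follow from Lemma \ref{local} and Corollary \ref{polar}.

For (b), let $p(y_1,\dots,y_4)$ be the polynomial of Corollary \ref{polar}(b) for the slice at an $E_8$-point, and let $12\le l\le16$. Polarize $p$ completely to a $16$-linear form. Among the four arguments coming from $y_1$, set $16-l$ equal to the base point. This gives an invariant polynomial tensor of order $l$, from which $p$ is recovered by identifying variables. An invariant extension of it would thus give one of $p$. So $(P_l)$ fails, and Lemma \ref{local} applies.
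\end{proof}

\section{Polarizations and traces}\label{traces}

The \emph{polarizations} of a polynomial map $f$ are the coefficients of $f(t_1y_1+\dots+t_my_m)$ as a polynomial in the $t_a$. For a finite reflection group $W$, let $\Pol^m$ be the algebra generated by polarizations of elements of $\R[\Sigma]^W$. For an s-representation, $\A^m$ is a $GL_m$-stable algebra, and it contains $\Pol^m$ by Chevalley's theorem. We use three known facts.
\begin{enumerate}
\item[(F1)] If $W$ is of type $A$, of type $B$, or dihedral, then $\Pol^m=\R[\Sigma^m]^W$. In types $A$ and $B$, polarized power sums generate \cite{Weyl,Hunziker}.
\item[(F2)] Invariant polynomial exterior forms are generated over $\R[\Sigma]^W$ by exterior products of differentials of invariants \cite{Solomon}.
\item[(F3)] Invariant polynomial symmetric $2$-tensors are generated over $\R[\Sigma]^W$ by Hessians of invariants \cite[Theorem 4.1]{Mendes}.
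\end{enumerate}
An irreducible $GL_m$-submodule of $\R[\Sigma^m]^W$ is generated by a highest weight vector, whose degrees in $y_1,y_2,\dots$ form a partition $\lambda$. If $\lambda=(\lambda_1,1,\dots,1)$ is a hook, this vector is an exterior form. If $\lambda=(\lambda_1,2)$, it is a symmetric $2$-tensor. In these cases the submodule lies in $\Pol^m$, by (F2) and (F3) respectively.

On polynomials we use the Fischer product $(f,g)=(f(\partial)g)(0)$. It is positive definite and invariant under orthogonal maps. In orthonormal coordinates, distinct monomials are orthogonal, and multiplication by a coordinate is adjoint to differentiation. In type $E$, roots are regarded as vectors in $\Sigma$ with $|\alpha|^2=2$, and $\alpha(y)=\langle\alpha,y\rangle$. We write $s_e$ for the reflection in $e^\perp$.

\begin{lemma}\label{reflections}
Let $|e|^2=1$, $|\gamma|^2=2$ and $\langle e,\gamma\rangle=1/2$. Suppose $P\in\R[\Sigma^m]$ satisfies $s_\gamma P=P$ and $s_eP=\pm P$. Then all rotations of the plane of $e$ and $\gamma$ fix $P$. In particular, if $s_eP=-P$, then $P=0$.
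\end{lemma}

\begin{proof}
On this plane, $s_es_\gamma$ is a rotation of trace $-3/2$. This is not an algebraic integer, so the rotation has infinite order. Its square fixes $P$ and generates a dense subgroup of the circle. Hence the whole circle fixes $P$, including $s_es_\gamma$.
\end{proof}

\begin{lemma}\label{roottrace}
Let $V$ be an s-representation with root system $E_6$ or $E_7$, and let $\alpha$ be a root. The roots in $\alpha^\perp$ form a system $A_5$ or $D_6$ respectively. Let $W'\subset O(\alpha^\perp)$ be $W(A_5)$ or $W(B_6)$ accordingly. If $g\in\R[\Sigma^m]$ is invariant under $W'\times\langle s_\alpha\rangle$ and vanishes on $(\alpha^\perp)^m$, then $\sum_{w\in W}wg\in\A^m$.
\end{lemma}

\begin{proof}
Let $\mathfrak k\oplus V$ be the Cartan decomposition of the noncompact symmetric space. Write $V=\Sigma\oplus\bigoplus_{\beta>0}V_\beta$. All $V_\beta$ have the same dimension.

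We use two kinds of equivariant maps into $\End V$. The first is $\ad y_a\ad y_b$. For $y_a,y_b\in\Sigma$, it vanishes on $\Sigma$ and acts on $V_\beta$ by $\beta(y_a)\beta(y_b)$. The second is $\Hess F(y)$, where $F\in\R[V]^K$ extends $f\in\R[\Sigma]^W$. Equivariance of the gradient gives
$$\Hess F(y)[X,y]=[X,\nabla F(y)]\qquad(X\in\mathfrak k).$$
So for $y\in\Sigma$ this operator preserves $\Sigma$, and acts on $V_\beta$ by the scalar $\partial_\beta f(y)/\beta(y)$. Its polarizations act by the polarizations of this scalar.

Let $\mathcal C$ be the algebra generated by the $\alpha(y_a)\alpha(y_b)$ and the polarizations of all $\partial_\alpha f/\alpha$. Take the trace of a product of the operators above, with at least one factor of the first kind. It is $K$-invariant, and on $\Sigma^m$ only the $V_\beta$ contribute to it. Hence
$$\sum_{w\in W}w\big(\alpha(y_a)\alpha(y_b)h\big)\in\A^m\qquad\text{for all }h\in\mathcal C.$$
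It remains to show that $\mathcal C$ contains all invariants of $W'\times\langle s_\alpha\rangle$.

Let $\mathcal O$ be an orbit of minuscule weights, of size $27$ or $56$. Its elements not orthogonal to $\alpha$ are the $x\pm\alpha/2$ with $x\in X\subset\alpha^\perp$. Here $X$ is the set of six standard weights of $A_5$, or the set $\{\pm e_1,\dots,\pm e_6\}$ for $D_6$. For $f=\sum_{\mu\in\mathcal O}\mu^{k+2}$ we get
$$\frac{\partial_\alpha f}{\alpha}=(k+2)\sum_{x\in X}\frac{(x+\alpha/2)^{k+1}-(x-\alpha/2)^{k+1}}{\alpha}.$$
This is $(k+2)(k+1)\sum_{x\in X}x^k$ plus lower power sums multiplied by powers of $\alpha^2$. By induction, $\mathcal C$ contains all the power sums and their polarizations. Now use (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
We go through the types of $W$. Types $A$, $B$ and $G_2$ follow from (F1).

\emph{Type $D_n$.} We recall the method of generalized polarizations \cite{Wallach,Hunziker}. The invariants are spanned by those of $W(B_n)$, which lie in $\Pol^m$, and by the polynomials $\pi(v_1,\dots,v_n)$. Here $\pi$ is the full polarization of $x_1\cdots x_n$. The $i$th coordinate of $v_j:\Sigma^m\to\Sigma$ is a monomial of odd degree, independent of $i$, in the $i$th coordinates of $y_1,\dots,y_m$. Up to a scalar, $v_j$ is a polarization of the gradient of an even power sum. So $v_j$ extends to an equivariant map $V^m\to V$, and $\pi(v_1,\dots,v_n)\in\A^m$.

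\emph{Type $F_4$.} Call a polynomial pluriharmonic if it is killed by all $\Delta_{ab}=\langle\partial_{y_a},\partial_{y_b}\rangle$. Over the algebra generated by the $\langle y_a,y_b\rangle$, the module $\R[\Sigma^m]^W$ is generated by pluriharmonic invariants. By Weyl's theorem on traceless tensors \cite[Chapter V]{Weyl}, a partition occurring among them has at most $\dim\Sigma=4$ boxes in its first two columns together. So it has at most two rows, or it is a hook. Theorem \ref{two} covers the first case and (F2) the second.

In the remaining cases, suppose $\A^m\ne\R[\Sigma^m]^W$. Choose a non-zero homogeneous invariant $P$ orthogonal to $\A^m$. It has positive degree, and $(P,g)=0$ whenever $\sum_wwg\in\A^m$.

For $E_6$ and $E_7$, let $P'$ be the average of $P$ over the group $W'$ of Lemma \ref{roottrace}. Let $g$ be the sum of the terms of $P'$ that involve the coordinates $\alpha(y_a)$. The lemma gives $(g,g)=(P',g)=(P,g)=0$. Therefore
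\begin{equation}\label{indep}
P'\text{ does not involve the coordinates }\alpha(y_a).
\end{equation}

\emph{Type $E_6$.} Here $P'=P$. As \eqref{indep} holds for every root, $P$ is constant, a contradiction.

\emph{Type $E_7$.} Choose mutually orthogonal roots $\alpha_1,\dots,\alpha_7$, and put $t_i=(\alpha_i(y_1),\dots,\alpha_i(y_m))$. Since $P$ is even in each $t_i$, the signs of these roots do not matter. Fix $i$. In suitable standard coordinates for the system $D_6$ in $\alpha_i^\perp$, the other six roots are $e_1\pm e_2$, $e_3\pm e_4$, $e_5\pm e_6$. So they fall into three pairs. Call $\{i,j,k\}$ a \emph{line} if $\{j,k\}$ is one of these pairs. This is equivalent to $(\alpha_i+\alpha_j+\alpha_k)/2\in\mathcal O$, a symmetric condition. Any two indices lie on exactly one line, so the lines form a Fano plane.

The transposition of $t_j$ and $t_k$ is a reflection $s_e\in W(B_6)\setminus W(D_6)$, where $e$ is a coordinate vector. Thus $P'=(P+s_eP)/2$. Write $P=\sum c(\mu)\,t_1^{\mu_1}\cdots t_7^{\mu_7}$ with multi-indices $\mu_i$. Then \eqref{indep} says:
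\begin{equation}\label{swap}
c((jk)\mu)=-c(\mu)\quad\text{if $\{i,j,k\}$ is a line and }\mu_i\ne0.
\end{equation}

Suppose $c(\mu)\ne0$, and let $Z=\{i:\mu_i=0\}$. By \eqref{swap}, $Z$ contains the line through any two of its points. It is not the whole plane, as $\deg P>0$. Nor is it a line. Otherwise we could apply \eqref{swap} with $j\in Z$ and $k\notin Z$, and obtain a non-zero coefficient whose zero set has three points but is not a line. Hence $|Z|\le1$.

It follows that $c((jk)\mu)=-c(\mu)$ for every transposition $(jk)$. The only case not covered by \eqref{swap} is that of a line $\{i,j,k\}$ with $Z=\{i\}$. There we write $(jk)=(jr)(kr)(jr)$ with $r$ off the line, and apply \eqref{swap} three times. So $s_eP=-P$. There is a root $\gamma=\frac12(\alpha_i\pm e_1\pm\dots\pm e_6)$ with $\langle\gamma,e\rangle=1/2$. Lemma \ref{reflections} gives $P=0$, a contradiction.

\emph{Type $E_8$.} Since the adjoint representation is excluded, $\mathfrak k\oplus V$ is the split real form, and $\mathfrak k=\mathfrak{so}(16)$. Let $\Lambda$ be the root lattice. The group $Z=\exp(\pi i\Lambda)\subset K$ centralizes $\Sigma$, and its characters are indexed by $\Lambda/2\Lambda$. There are three $W$-orbits of classes: the zero class, $120$ classes of roots, and $135$ \emph{frames} \cite[Chapter 4]{CS}. A frame contains exactly sixteen vectors of squared length $4$, of the form $\pm2e_1,\dots,\pm2e_8$ with $(e_j)$ orthonormal. Its stabilizer is $W(D_8)$.

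Let $U$ be the irreducible $3875$-dimensional representation of complex $E_8$, with a Hermitian product invariant under the compact form $\mathfrak k\oplus iV$. Its weights are $0$, the roots, and the vectors of squared length $4$, these last with multiplicity one. It contains the $K$-module $E=\mathrm{Sym}^2_0\,\C^{16}$ of dimension $135$ \cite{MP}.

We claim that $E$ is the sum of the frame characters of $Z$. Its character is $W$-invariant. So the only alternatives are $135$ trivial characters, or $15$ trivial and $120$ root characters. For a root $\alpha$, the element $z=\exp(\pi i\alpha)$ has trace $64-56=8$ on $\mathfrak k=\Lambda^2\R^{16}$. The two alternatives would give it trace $135$ or $23$ on $E$. Represent $z$ by $A\in SO(16)$. Then $A^2=\pm1$ and $(\tr A)^2-\tr A^2=16$. Since $\tr A$ is an integer, this forces $A^2=-1$ and $\tr A=0$. So $z$ has trace $-9$ on $E$, which proves the claim.

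The line of $E$ belonging to a frame lies in the sum of the sixteen corresponding weight spaces. Its sixteen components have equal length, since $W(D_8)$ permutes these weights transitively. For $u_1,\dots,u_r\in V$, let the product $u_1\cdots u_r$ act on $U$, and compress it orthogonally to $E$. This is a $K$-equivariant map $V^r\to\End E$. For $u_j\in\Sigma$ the operator commutes with $Z$. For even $r$, it acts on the line of a frame by the scalar
$$2^{r-3}\sum_{j=1}^8e_j(u_1)\cdots e_j(u_r).$$
Take real parts of traces of products of these operators. By (F1), we get $\sum_wwg\in\A^m$ for every $W(B_8)$-invariant $g$. Hence $P+s_{e_1}P=0$. Lemma \ref{reflections}, with a root $\gamma=\frac12(e_1\pm\dots\pm e_8)$, gives $P=0$, a contradiction.
\end{proof}

The next lemma is needed for Theorem \ref{e8}(b).

\begin{lemma}\label{five}
If all components of a finite reflection group have type $A$, $D$ or $E$, then its invariants of degree at most $5$ in any number $m$ of variables lie in $\Pol^m$.
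\end{lemma}

\begin{proof}
We may assume the group is irreducible. Type $A$ is covered by (F1). In type $D_n$, $n\ge4$, a polynomial $\pi(v_1,\dots,v_n)$ of degree at most $5$ has all $v_j$ linear, so it lies in $\Pol^m$.

In type $E$, by (F2) and (F3), only highest weight vectors $P$ of weight $(2,2,1)$ remain. These vanish for $E_7$ and $E_8$, whose Weyl groups contain $-1$. For $E_6$, use the subgroup $W(D_5)$ and its coordinates $x_1,\dots,x_5$. The part of $P$ that is odd in each of them is a combination of polarizations of $x_1\cdots x_5$. These span a module of highest weight $(5)$, so that part vanishes. Thus $s_{e_1}P=P$. Some root has inner product $1/2$ with $e_1$, so by Lemma \ref{reflections} a circle fixes $P$. Since $\Lambda^2\Sigma$ is an irreducible $W$-module, all of $SO(6)$ fixes $P$. This group contains $-1$, so $P=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{e8}(b)]
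We use complex coefficients. For a dominant weight $\lambda$, let $W_\lambda$ be its stabilizer and $U_\lambda$ the irreducible unitary representation with highest weight $\lambda$. Let $v_\nu$ denote a unit vector of extremal weight $\nu$. If $B:V^l\to\End U_\lambda$ is equivariant and $y\in\Sigma^l$, then $B(y)$ commutes with the maximal torus. So $B(y)v_\lambda=B_\lambda(y)v_\lambda$, for a $W_\lambda$-invariant function $B_\lambda$. The functions $B_\lambda$ with $B$ polynomial form a $GL_l$-stable algebra $\mathcal C_\lambda$.

We first show that $\mathcal C_\lambda$ contains all $W_\lambda$-invariants of one variable. We use the key step in the proof of Theorem \ref{two}, namely the Claim in \cite[\S2]{Tevelev} for the symmetric pair $(K\times K,K)$. It rests on Kumar's refinement of the PRV conjecture \cite{Kumar}, and says the following. Let $\lambda,\mu$ be dominant, and let $\nu$ run over representatives of the $W_\lambda$-orbits in $W\mu$. Then the $K$-averages of the orthogonal projections of $U_\lambda\otimes U_\mu$ onto the lines $\C\,v_\lambda\otimes v_\nu$ are linearly independent.

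Dually, for any $W_\lambda$-invariant function $c$ on $W\mu$, there is an equivariant endomorphism $A$ of $U_\lambda\otimes U_\mu$ whose diagonal entry at $v_\lambda\otimes v_\nu$ is $c(\nu)$. For the partial trace $B(y)=\tr_{U_\mu}(A\circ(1\otimes\exp y))$ we get
$$B_\lambda=\sum_{\nu\in W\mu}c(\nu)e^{i\nu}+(\text{exponentials of shorter weights}).$$
By induction on $|\mu|$, every $W_\lambda$-invariant finite combination of exponentials of weights is $B_\lambda$ for some analytic equivariant $B$. The Taylor terms of such combinations span $\C[\Sigma]^{W_\lambda}$, which proves our first assertion.

Now let $l\le5$. By Lemma \ref{five}, every $W_\lambda$-invariant multilinear form $\varphi$ on $\Sigma^l$ equals $B_\lambda$ for some multilinear equivariant $B$. The invariant function $\tr(\exp(x)B(y))$ restricts on $\Sigma^{l+1}$ to
$$\sum_{w\in W/W_\lambda}e^{i\langle w\lambda,x\rangle}\varphi(w^{-1}y)$$
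plus sums of the same form for shorter dominant weights. By induction on $|\lambda|$, each such sum is the restriction of an invariant analytic function. Their Taylor terms in $x$ span the $W$-invariant polynomial tensors of order $l$.
\end{proof}

\section{The adjoint representation of $E_8$}\label{adjoint}

In this section we prove Theorem \ref{e8}(a). Thus $K$ is the compact group $E_8$, $V$ is its Lie algebra, and $\Sigma$ is a Cartan subalgebra with root system $\Phi$.

The only $W$-invariants on $\Sigma$ of degree less than $8$ are polynomials in $|z|^2$, and $W$ is transitive on $\Phi$. So a polynomial of degree at most $7$ has the same mean over $\Phi$ as over the sphere containing $\Phi$. We call this the \emph{design property}. In particular,
\begin{equation}\label{design}
\sum_{\alpha\in\Phi}h(\alpha)q(\alpha)=0\quad\text{if $h$ is a harmonic quartic and $q$ is a quadratic form.}
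\end{equation}

Let $\Harm$ be the space of $p\in\R[\Sigma^4]^W$ that are harmonic in $y_4$ and satisfy $p(yA)=\det(A)^4p(y)$ for all $A\in GL_4$. Such a $p$ has degree $(4,4,4,4)$. It is pluriharmonic, because the span of the $\Delta_{ab}$ is an irreducible $GL_4$-module. Put $p_z=p(\cdot,\cdot,\cdot,z)$. This polynomial depends only on the components of $y_1,y_2,y_3$ orthogonal to $z$. The following lemma is proved in the Appendix.

\begin{lemma}\label{exists}
There are $p\in\Harm$ and $\alpha\in\Phi$ with $p_\alpha\ne0$.
\end{lemma}

We regard polynomials on $\Sigma^4$ as polynomials on $V^4$, by orthogonal projection. Let $\bar p$ be the $K$-average of $p$. For every $K$-invariant $F$,
\begin{equation}\label{dual}
(F,\bar p)=(F,p)=(F|_{\Sigma^4},p).
\end{equation}
So it suffices to find a non-zero $p\in\Harm$ with $\bar p=0$. This duality between restriction and averaging is the one used by Joseph and Tevelev \cite[Lemma 1.1]{Tevelev}.

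Let $(X_j)$ be an orthonormal basis of $V$. The Casimir operator $-\sum X_j^2$ acts on $U_\mu$ by $\langle\mu,\mu+2\rho\rangle$. For the fundamental weights $\omega_1,\dots,\omega_8$, numbered as in \cite{Bourbaki}, its values are
$$96,\quad144,\quad196,\quad300,\quad240,\quad180,\quad120,\quad60.$$
The value is $124$ at $2\omega_8$, and it exceeds $144$ at every other sum of two or more fundamental weights. Therefore $U_{\omega_2}$ is the only irreducible representation with value $144$. Those with smaller value have highest weights $0,\omega_8,\omega_1,\omega_7,2\omega_8$, and these are the five summands of $\End V$ (see \cite{MP}).

Let $C_4$ be the Casimir operator for the action of $K$ on the variable $y_4$ alone. It is self-adjoint for the Fischer product. We show that $\bar p$ has mean eigenvalue $144$, and has no component with smaller eigenvalue.

\begin{lemma}\label{mean}
For $p\in\Harm$ we have $(C_4\bar p,\bar p)=144\,(\bar p,\bar p)$.
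\end{lemma}

\begin{proof}
Let $\partial_c\partial_dF(u,v)$ denote the second derivative of $F$ along $u$ in the variable $y_c$ and along $v$ in the variable $y_d$. Define operators
$$Q_{ab}^{cd}F=-\sum_j\partial_c\partial_dF\big([X_j,y_a],[X_j,y_b]\big).$$
They commute with the diagonal action of $K$, and $Q_{ab}^{cd}=Q_{ba}^{dc}$. In degree $(4,4,4,4)$ we have $C_4=Q_{44}^{44}+240$, and the Casimir operator of the diagonal action is $\sum_{a,b}Q_{ab}^{ab}+960$.

The bilinear form $\partial_c\partial_dp$ is a combination of forms $\langle u,\cdot\rangle\langle v,\cdot\rangle$ with $u,v\in\Sigma$. Moreover,
$$\sum_j\langle u,[X_j,y_a]\rangle\langle v,[X_j,y_b]\rangle=-\langle y_a,\ad u\ad v\,(y_b)\rangle,$$
which is symmetric in $u,v$ because $[u,v]=0$. Hence $Q_{ab}^{cd}p=Q_{ab}^{dc}p$, and the same holds for $\bar p$.

Put $q_{ab}=(Q_{ab}^{ab}\bar p,\bar p)$. The operator $D=\langle y_2,\partial_{y_1}\rangle$ and its adjoint $\langle y_1,\partial_{y_2}\rangle$ both kill $\bar p$, since $\bar p$ is $SL_4$-invariant. Also
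$$[D,Q_{11}^{12}]=Q_{21}^{12}+Q_{12}^{12}-Q_{11}^{11}.$$
Apply this to $\bar p$ and pair with $\bar p$, to get $2q_{12}=q_{11}$. As $\bar p$ is symmetric in its four variables, $q_{aa}=q_{44}$ for all $a$, and $q_{ab}=q_{44}/2$ for $a\ne b$. The diagonal Casimir operator kills $\bar p$, so
$$0=4q_{44}+12\cdot\tfrac12q_{44}+960(\bar p,\bar p).$$
Thus $q_{44}=-96(\bar p,\bar p)$, and $240-96=144$.
\end{proof}

\begin{lemma}\label{low}
For $p\in\Harm$, the components of $\bar p$ in the eigenspaces of $C_4$ with eigenvalue less than $144$ vanish.
\end{lemma}

\begin{proof}
Let $F$ be such a component. It is $K$-invariant, and $(F,F)=(F,\bar p)=(F,p)$. In the variable $y_4$, it involves only representations that occur in $\End V$. So it is a sum of functions
$$\tr\big(\varphi(y_4)f(y_1,y_2,y_3)\big),$$
where $\varphi:V\to\End V$ and $f:V^3\to\End V$ are equivariant polynomial maps, and $\varphi$ is homogeneous of degree $4$. We show that each of these is orthogonal to $p$.

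For arguments in $\Sigma$, both operators commute with the maximal torus. So they preserve $\Sigma$, where they act by operators $\varphi_0$ and $f_0$. On the complex root space of $\alpha$ they act by scalars $\varphi_\alpha$ and $f_\alpha$. Thus on $\Sigma^4$,
$$\tr(\varphi f)=\tr(\varphi_0f_0)+\sum_{\alpha\in\Phi}\varphi_\alpha f_\alpha.$$
Extend the Fischer product complex bilinearly. Write $z=y_4$, and let $\equiv$ denote congruence modulo $|z|^2$. Multiples of $|z|^2$ are orthogonal to $p$, as $p$ is harmonic in $z$.

The stabilizer of $\alpha$ is $W(E_7)$, whose basic invariants on $\alpha^\perp$ have degrees $2,6,8,\dots$. So every quartic on $\Sigma$ fixed by this stabilizer is congruent to a multiple of $\alpha(z)^4$. In particular,
$$\varphi_\alpha\equiv c\,\alpha(z)^4,\qquad\langle\varphi_0\alpha,\alpha\rangle\equiv c'\alpha(z)^4,$$
where by equivariance $c$ and $c'$ do not depend on $\alpha$.

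We claim that $\varphi_0\equiv0$. Its skew part vanishes by (F2), because the coefficients of a non-zero invariant $2$-form have degree at least $1+7=8$. So $\varphi_0$ is symmetric. By the design property, $\sum_\alpha\langle\varphi_0\alpha,\alpha\rangle\,\alpha\otimes\alpha$ is a non-zero multiple of $2\varphi_0+(\tr\varphi_0)\mathrm{Id}$. The invariant quartic $\tr\varphi_0$ is a multiple of $|z|^4$. Finally, $\sum_\alpha\alpha(z)^4\,\alpha\otimes\alpha$ is a multiple of $\Hess|z|^6$, which is divisible by $|z|^2$. This proves the claim. Therefore
$$(\tr(\varphi f),p)=c\sum_\alpha\big(\alpha(y_4)^4f_\alpha,\,p\big)=24c\sum_\alpha(f_\alpha,p_\alpha).$$

Since $p_\alpha$ factors through the projection onto $(\alpha^\perp)^3$, the number $(f_\alpha,p_\alpha)$ depends only on the restriction of $f_\alpha$ to $(\alpha^\perp)^3$. Points of this subspace are fixed by the root subgroup $SU(2)_\alpha$. At such points $f$ commutes with $SU(2)_\alpha$, so by Schur's Lemma its compression to $\mathfrak{su}(2)_\alpha$ is a scalar. The complexification of $\mathfrak{su}(2)_\alpha$ contains both the vector $\alpha$ and its root space. Hence $f_\alpha=\frac12\langle f_0\alpha,\alpha\rangle$ on $(\alpha^\perp)^3$, and
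$$\sum_\alpha(f_\alpha,p_\alpha)=\tfrac12\sum_\alpha\big(\langle f_0\alpha,\alpha\rangle,\,p_\alpha\big).$$
The coefficients of $\langle f_0z,z\rangle$ are quadratic forms in $z$, and those of $p_z$ are harmonic quartics in $z$. So this sum vanishes by \eqref{design}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{e8}(a)]
Let $p\in\Harm$. Lemmas \ref{mean} and \ref{low} force $C_4\bar p=144\,\bar p$. So, in the variable $y_4$, the polynomial $\bar p$ is isotypic of type $U_{\omega_2}$.

Next we show that for all $p,q\in\Harm$ and $\alpha\in\Phi$,
\begin{equation}\label{orth}
\big(\bar p,\;q_\alpha\,\alpha(y_4)^4\big)=0.
\end{equation}
Both $\bar p$ and $q_\alpha$ are invariant under $SU(2)_\alpha$. So we may replace $\alpha(y_4)^4$ by its $SU(2)_\alpha$-average. This average is a multiple of the fourth power of the length of the $\mathfrak{su}(2)_\alpha$-component of $y_4$. It is therefore invariant under the symmetric subgroup $E_7\cdot SU(2)_\alpha$.

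By the Cartan--Helgason Theorem \cite[Chapter V, Theorem 4.1]{Helgason}, if $U_\mu$ has a non-zero vector fixed by a symmetric subgroup, then $\mu$ is orthogonal to the black simple roots of the Satake diagram. For $E_8/(E_7\cdot SU(2))$ the black nodes are $2,3,4,5$. So $U_{\omega_2}$ has no such vector. The average thus has no component of type $U_{\omega_2}$, and \eqref{orth} follows.

Now take $q\in\Harm$ as in Lemma \ref{exists}, and set
$$S=\sum_{\alpha\in\Phi}q_\alpha\,\alpha(y_4)^4\in\R[\Sigma^4]^W.$$
This polynomial is pluriharmonic. Indeed, $\Delta_{ab}$ kills $q_\alpha$ for $a,b\le3$. The operator $\Delta_{a4}$, $a\le3$, kills each term, because $q_\alpha$ is constant in the direction $\alpha$. And $\Delta_{44}S=24\sum_\alpha q_\alpha\,\alpha(y_4)^2=0$ by \eqref{design}.

Let $p$ be the component of $S$ in the $\det^4$-isotypic subspace for $GL_4$. The isotypic decomposition is orthogonal, commutes with $W$, and preserves pluriharmonicity. Hence $p\in\Harm$. Moreover
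$$(p,q)=(S,q)=24\sum_\alpha(q_\alpha,q_\alpha)>0,$$
so $p\ne0$. Since $\bar p$ also transforms by $\det^4$, equation \eqref{orth} gives
$$(\bar p,\bar p)=(\bar p,p)=(\bar p,S)=0.$$
By \eqref{dual}, the non-zero invariant $p$ is orthogonal to $\A^4$. So $p\notin\A^4$.
\end{proof}

\appendix
\section{Appendix --- A harmonic invariant of $W(E_8)$}

Here we prove Lemma \ref{exists}. The polynomial is not new. It corresponds under triality to the harmonic invariant of degree $8$, and it is known from harmonic theta series and Schottky's modular form; see \cite[Section 5.4]{CL}. We give a direct construction.

By \cite{Coxeter}, the octonions $\mathbb O$ contain a subring, closed under conjugation, whose $240$ elements of norm one form a root system $E_8$ after scaling by $\sqrt2$. Call these elements \emph{units}, and identify $\Sigma$ with $\mathbb O$. Let $\Xi\subset\mathbb O\oplus\mathbb O$ consist of the $480$ vectors $(u,0)$ and $(0,u)$ with $u$ a unit.

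The operators $\gamma(x)(s,t)=(xt,\bar xs)$ on $\mathbb O\oplus\mathbb O$ are symmetric and satisfy $\gamma(x)^2=|x|^2$. For a unit $u$, the operator $\gamma(u)$ permutes $\Xi$, and $\gamma(u)\gamma(x)\gamma(u)=-\gamma(s_ux)$. Define
$$\Gamma(y)=\frac1{24}\sum_{\sigma\in S_4}\mathrm{sgn}(\sigma)\,\gamma(y_{\sigma1})\cdots\gamma(y_{\sigma4}),\qquad P(y)=\sum_{\xi\in\Xi}\langle\Gamma(y)\xi,\xi\rangle^4.$$
Then $P$ is $W$-invariant and transforms by $\det^4$. Define $P_0$ in the same way, but replace the sum over each half of $\Xi$ by $240$ times the mean over the unit sphere of that summand.

Let $y_1,\dots,y_4$ be orthonormal, and write $\gamma_a=\gamma(y_a)$. Then $\Gamma(y)=\gamma_1\gamma_2\gamma_3\gamma_4$ is a symmetric involution preserving both summands. It anticommutes with $\gamma_1\gamma(x)$ for any $x$ orthogonal to all the $y_a$. So on each summand its two eigenspaces have dimension $4$. On the unit sphere, $\tau=\langle\Gamma(y)\xi,\xi\rangle$ therefore has density $\frac34(1-\tau^2)$ on $[-1,1]$, and its fourth moment is $3/35$. It follows that
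$$P_0=\tfrac{288}{7}\det\big(\langle y_a,y_b\rangle\big)^2.$$
Thus $p=P-P_0$ is $W$-invariant and transforms by $\det^4$.

To check that $p$ is harmonic in $y_4$, we may take $y_1,y_2,y_3$ orthonormal. For a unit vector $\xi$ in either summand,
$$\langle\Gamma(y_1,y_2,y_3,z)\xi,\xi\rangle=\langle\gamma(z)\xi,\gamma_3\gamma_2\gamma_1\xi\rangle.$$
This is clear when $z$ is orthogonal to $y_1,y_2,y_3$, and both sides vanish when $z$ is one of them. The map $z\mapsto\gamma(z)\xi$ is an isometry onto the other summand. So the right side is a linear form $\ell_\xi(z)$ of norm one, and $\Delta_z\ell_\xi^4=12\,\ell_\xi^2$. This expression has degree $4$ in $\xi$. The design property gives $\Delta_{44}P=\Delta_{44}P_0$, and hence $p\in\Harm$.

Finally, let $y_1,\dots,y_4$ be mutually orthogonal units. Then $\Gamma(y)$ permutes $\Xi$. Inner products of units lie in $\frac12\mathbb Z$, so $P(y)\in\frac1{16}\mathbb Z$. But $P_0(y)=288/7$. Hence $p(y)\ne0$, and $p_\alpha\ne0$ for the root $\alpha=\sqrt2\,y_4$. \qed

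\end{document}
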